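\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\pf}{\noindent{\bfseries\itshape Proof. }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\textbf{Singularities of the base of a Gorenstein canonical\\ Fano fibration}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\begin{center}
\begin{minipage}{.93\linewidth}
\small
\emph{Abstract.}\ \ We find the optimal constant in the McKernan--Shokurov conjecture for Gorenstein canonical Fano fibrations of relative dimension two and three. It is $1/6$ in the first case and $1/66$ in the second. The same two constants are optimal for Gorenstein canonical del Pezzo and Mukai fibrations of every relative dimension.

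\medskip
\emph{$2020$ Mathematics subject classification}: Primary 14E30; 14J45; 14D06
\end{minipage}
\end{center}

\noindent\hrulefill

\section{Introduction.}

We work over $\C$, and varieties are normal and quasi-projective. A contraction is a projective surjective morphism with connected fibres.

For a prime divisor $E$ over a $\Q$-Gorenstein variety $X$, we write $A_X(E)$ for its log discrepancy. The variety $X$ is $\epsilon$-log canonical if $A_X(E)\geq\epsilon$ for every $E$. The case $\epsilon=1$ is that of canonical singularities.

Let $f\colon X\to Z$ be a contraction with $\dim Z>0$, where $X$ is Kawamata log terminal. To a prime divisor $P$ over $Z$ we attach the number
$$a_f(P)=\inf\Big\{\frac{A_X(E)}{m}\ \Big|\ \ord_E|_{\C(Z)}=m\cdot\ord_P,\ m>0\Big\}.$$
It is positive and rational. If $P$ is a divisor on $Z$, then $a_f(P)$ is the log canonical threshold of $f^*P$ over the generic point of $P$. In general, $1-a_f(P)$ is the coefficient of $P$ in the discriminant of $f$. Thus $a_f(P)$ plays the role of a log discrepancy on the base.

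McKernan and Shokurov conjectured that the singularities of the base of a Fano fibration are controlled by those of the total space. This is now a theorem of Birkar.

\begin{Thm}\label{theorem:Birkar}
For every $d$ and every $\epsilon>0$ there is $\delta>0$ with the following property. If $f\colon X\to Z$ is a contraction of relative dimension $d$, the variety $X$ is $\epsilon$-log canonical and $-K_X$ is nef and big over $Z$, then $a_f(P)\geq\delta$ for every $P$.
\end{Thm}
\pf See \cite{Bi23}, and \cite{Bi16} for the case of bounded general fibres. \qed

One would like to know the best value of $\delta$. Toric fibrations are studied in \cite{AB14} and \cite{Ch23}. Without a torus action, the basic sharp results are the following.

\begin{Thm}
Let $f\colon X\to Z$ be a Mori fibre space.
\begin{enumerate}
\item If $X$ is a terminal threefold and $Z$ is a surface, then $Z$ has Du Val singularities.
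\item If $X$ is a terminal threefold and $Z$ is a curve, then every fibre has multiplicity at most $6$.
\item If $X$ is canonical and $\dim X-\dim Z=1$, then $Z$ is $\frac12$-log canonical.
\end{enumerate}
\end{Thm}
\pf See \cite{MP08}, \cite{MP09} and \cite{HJL22}, respectively. \qed

Only the last statement, due to Han, Jiang and Luo, allows a base of arbitrary dimension. We treat the next two relative dimensions when $X$ is Gorenstein and canonical. We make no assumption on the dimension of $Z$, on the relative Picard number, or on the dimensions of special fibres. The answer turns out to depend only on the coindex, so we state it in that form. Euler's function is denoted by $\varphi$.

\begin{Thm}\label{theorem:main}
Let $f\colon X\to Z$ be a contraction of relative dimension $d$ with $\dim Z>0$. Suppose that $X$ has canonical singularities and that $-K_X\sim rL$, where $r$ is a positive integer and $L$ is a Cartier divisor that is nef and big over $Z$. Let $P$ be a prime divisor over $Z$, and let $m$ be the denominator of $a_f(P)$.
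\begin{enumerate}
\item If $d=r+1$, then $m\in\{1,2,3,4,6\}$. In particular, $a_f(P)\geq\frac16$.
\item If $d=r+2$, then $\varphi(m)\leq 20$. In particular, $a_f(P)\geq\frac1{66}$.
\end{enumerate}
If $K_Z$ is $\Q$-Cartier, then $Z$ is $\frac16$-log canonical in the first case and $\frac1{66}$-log canonical in the second. For every $r$, these lower bounds for $a_f(P)$ and for the log discrepancies of $Z$ are attained.
\end{Thm}

With $r=1$, the theorem covers every Gorenstein canonical Fano fibration of relative dimension two or three. It also shows that, over a curve, the components of the fibres have multiplicity at most $6$ and $66$, respectively. Our proof needs $K_X$ to be Cartier, and we do not determine the optimal constant for non-Gorenstein canonical total spaces.

The plan is to cut the fibration by members of $|L|$ until the fibres become elliptic curves or K3 surfaces, without changing $a_f(P)$. On the generic fibre, good members are provided by a theorem of Ambro.

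\begin{Thm}\label{theorem:ladder}
Let $V$ be a projective Kawamata log terminal variety of dimension $d\geq2$. Suppose that $-K_V\equiv rL$, where $L$ is a nef and big Cartier divisor, $r>0$ and $d<r+3$. Then $\dim|L|\geq1$, a general member $V'\in|L|$ is irreducible and reduced, and $(V,V')$ is purely log terminal.
\end{Thm}
\pf See \cite[Main Theorem]{Am99}. \qed

Once the canonical class of the fibres is trivial, the denominator is governed by monodromy.

\begin{Thm}\label{theorem:monodromy}
Let $W$ be a smooth projective geometrically connected variety of dimension $e$ over $\C((t))$ with a nowhere vanishing $e$-form $\eta$. Put
$$w=\min_E\frac{1+\ord_E(dt\wedge\eta)}{\ord_E(t)},$$
where $E$ runs over the components of the special fibres of regular models of $W$. Then $\exp(-2\pi i w)$ is an eigenvalue of the monodromy on the $e$-th cohomology of $W$.
\end{Thm}
\pf See \cite[Theorem~3.3.3]{HN18}. Compare \cite[Section~3]{FM00}. \qed

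Anticanonical members are a classical tool for del Pezzo fibrations over curves (see \cite{Co96}), and our way of producing them follows Ambro \cite{Am99} and Kawamata \cite{Ka00}. Their non-vanishing theorems cannot be applied directly on $X$, because the log canonical centres that occur may lie in fibres of arbitrarily large dimension. We work instead over a curve transversal to $P$. There the dimension is under control, but the boundary has negative coefficients. The following notion records what is left of $f$.

Let $T$ be a smooth affine curve, $K=\C(T)$, and let $t$ generate the ideal of a point $0\in T$. We shrink $T$ around $0$ whenever it is convenient.

\begin{Def}
Let $d\geq1$ and $r\geq0$. A degeneration of type $(d,r)$ consists of
\begin{itemize}
\item a geometrically integral projective variety $V$ over $K$, of dimension $d$ and with canonical singularities, and a nef and big Cartier divisor $L$ with $K_V+rL\sim0$;
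\item a smooth variety $Y$, projective over $T$, and a birational morphism $\pi\colon Y_K\to V$;
\item a divisor $M$ on $Y$ such that $M_K\sim\pi^*L$ and $|jM|$ is free for all $j\gg0$;
\item a divisor $G\sim K_Y+rM$ with $G_K=K_{Y_K/V}$.
\end{itemize}
Let $F=\operatorname{div}(t)$ be the special fibre of $Y$. The threshold of the degeneration is the largest number $w$ such that $(Y,wF-G)$ is log canonical.
\end{Def}

Here and below, boundaries may have negative coefficients. We may replace $Y$ by a higher smooth model $Y'$, pulling back $M$ and replacing $G$ by its pull-back plus $K_{Y'/Y}$. This does not change $w$. So we always assume that the divisors under consideration have simple normal crossing support and that their vertical components lie in $F$.

\begin{Lem}\label{reduction}
In the situation of Theorem~\ref{theorem:main}, the number $a_f(P)$ is the threshold of a degeneration of type $(d,r)$.
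\end{Lem}
\pf Take a resolution $Z'\to Z$ on which $P$ is a divisor. Take a resolution $X'\to X$ that maps to $Z'$, such that $K_{X'/X}$ and the pull-back of $P$ together have simple normal crossing support. Then $a_f(P)$ is the log canonical threshold of this pull-back with respect to $(X',-K_{X'/X})$ over the generic point of $P$.

Let $T\subset Z'$ be a general complete intersection curve, let $0\in T\cap P$, and let $Y\subset X'$ be the preimage of $T$. Take $V=X\times_Z\operatorname{Spec}K$, let $M$ be the pull-back of $L$, and put $G=K_{X'/X}|_Y$. The base point free theorem for $f$ shows that $|jM|$ is free for all $j\gg0$. The other conditions and the equality $w=a_f(P)$ follow from adjunction and Bertini's theorem. \qed

Section~\ref{sections} constructs the sections of $L$ that we need. In Section~\ref{thresholds} we use them to lower the type of a degeneration, and we give the examples.

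\section{Sections on log canonical places.}\label{sections}

We start with a non-vanishing statement in which poles are allowed. The use of positivity of direct images in its proof goes back to \cite{Ka00}.

\begin{Lem}\label{nonvanishing}
Let $W$ be a smooth projective variety and $r\geq1$. Let $N$ be an effective divisor, and let $M$ be a divisor of Iitaka dimension $\kappa\leq r+1$ such that $|jM|$ is free for all $j\gg0$. Suppose that
$$N-(r-1)M\sim_\Q K_W+B+A,$$
where $A$ is an ample $\Q$-divisor and $B$ has simple normal crossing support and coefficients in $[0,1)$. Suppose also that $H^0(W,N-jM)=0$ for $1\leq j\leq r-1$. Then $H^0(W,N+M)\neq0$.
\end{Lem}
\pf By the Kawamata--Viehweg vanishing theorem, the polynomial $p(j)=\chi(W,N+jM)$ equals $h^0(W,N+jM)$ for $j\geq1-r$. It has degree $\kappa$ and positive leading coefficient, and $p(0)>0$. This settles the case $\kappa\leq1$. For $\kappa\geq2$ we can write
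$$p(j)=(\alpha j^2+\beta j+\gamma)\prod_{i=1}^{\kappa-2}(j+i),\qquad \alpha>0,\ \gamma>0.$$

The divisor $M$ is the pull-back of an ample Cartier divisor under a contraction of $W$. Let $U$ be a resolution of the target, and let $H$ be the corresponding nef and big divisor on $U$.

Suppose first that $(K_U+(\kappa-1)H)\cdot H^{\kappa-1}<0$, so that the sectional genus of $(U,H)$ is at most zero. By \cite{Ho10}, the sectional genus of a normal quasi-polarized variety is nonnegative, and if it is zero then so is the $\Delta$-genus. Hence $h^0(W,M)=h^0(U,H)=H^\kappa+\kappa>0$, and we are done.

We may therefore assume that $K_U\cdot H^{\kappa-1}\geq-(\kappa-1)H^\kappa$. Since $\kappa-2\leq r-1$, the divisor $N-(\kappa-2)M-K_W$ is $\Q$-linearly equivalent to a simple normal crossing divisor with coefficients in $[0,1)$. Take the associated cyclic cover of $W$ (see \cite[Section~3]{EV92}) and an equivariant resolution $\widetilde W$ of it that admits a morphism $g\colon\widetilde W\to U$. One of the eigensheaves $\mathcal G$ of $g_*\omega_{\widetilde W}$ satisfies
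$$H^0\big(U,\mathcal G\otimes\cO_U((j+\kappa-2)H)\big)=H^0(W,N+jM).$$
By Koll\'ar's vanishing theorem \cite[Chapter~10]{Ko95}, we have $p(j)=\chi(U,\mathcal G\otimes\cO_U((j+\kappa-2)H))$ for $j\gg0$, and hence for all $j$. The sheaf $\mathcal G\otimes\omega_U^{-1}$ is a direct summand of $g_*\omega_{\widetilde W/U}$, so it is weakly positive \cite{Vi83}. Thus
$$c_1(\mathcal G)\cdot H^{\kappa-1}\geq\operatorname{rank}(\mathcal G)\,K_U\cdot H^{\kappa-1}.$$
Comparing the two leading coefficients of $p$ by Riemann--Roch, we obtain
$$\frac\beta\alpha+\frac{(\kappa-1)(\kappa-2)}2\ \geq\ \kappa\Big(\kappa-2+\frac{K_U\cdot H^{\kappa-1}}{2H^\kappa}\Big)\ \geq\ \frac{\kappa(\kappa-3)}2 .$$
This says that $\alpha+\beta\geq0$. Therefore $p(1)>0$. \qed

For the rest of this section, fix a degeneration of type $(d,r)$ with $r\geq1$ and $d\leq r+2$. We regard a section $s\in H^0(V,jL)$ as a rational section of $\cO_Y(jM)$. This defines $\ord_E(s)$ for every prime divisor $E$ over $Y$, and the value may be negative if $E$ is vertical. For vertical $E$ we put $m_E=\ord_E(t)$. We call such an $E$ \emph{big} if $M|_E$ is big on a model that contains $E$. Every big divisor is a component of $F$, because its centre on $Y$ has dimension $d$.

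A $\Q$-divisor $\Delta$ on $Y$ with simple normal crossing support will be called \emph{admissible} if
\begin{itemize}
\item $K_Y+\Delta+\sigma M\sim_\Q0$ for a rational number $\sigma>r-1$;
\item all coefficients of $\Delta$ are at most $1$, and the sum $\Delta^{=1}$ of the components with coefficient $1$ is nonzero and vertical;
\item every horizontal component with negative coefficient is $\pi$-exceptional.
\end{itemize}
For example, $wF-G$ is admissible with $\sigma=r$. Admissibility is preserved by crepant pull-back to a log resolution. A \emph{log canonical place} of $\Delta$ is a prime divisor over $Y$ with log discrepancy zero for $(Y,\Delta)$.

To an admissible divisor we attach the effective divisor
$$N(\Delta)=\lceil-\Delta\rceil+\Delta^{=1}.$$
Its components are those on which $\Delta$ is negative. In particular, its horizontal part is $\pi$-exceptional, and so
\begin{equation}\label{generic}
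H^0(Y,N(\Delta)+jM)\otimes_{\C[T]}K=H^0(V,jL)\qquad\text{for all } j.
\end{equation}
We also have
\begin{equation}\label{adjoint}
N(\Delta)-\Delta^{=1}+jM\sim_\Q K_Y+\{\Delta\}+(\sigma+j)M .
\end{equation}
By the Kawamata--Viehweg vanishing theorem, the restriction map
\begin{equation}\label{lifting}
H^0(Y,N(\Delta)+jM)\longrightarrow H^0(\Delta^{=1},N(\Delta)+jM)
\end{equation}
is therefore surjective for $j\geq1-r$.

\begin{Lem}\label{connected}
If $\Delta$ is admissible, then $\Delta^{=1}$ is connected.
\end{Lem}
\pf Take $j=0$ in (\ref{lifting}). The source is a locally free $\C[T]$-module of rank one and the target is killed by $t$. So the target has dimension at most one. Every connected component of $\Delta^{=1}$ contributes a nonzero summand to it. \qed

The next lemma produces a section from a log canonical place that is not big. The place may have to be changed, but a prescribed vanishing condition can be kept.

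\begin{Lem}\label{small}
Let $\Delta$ be admissible, and let $E_1$ be a log canonical place of $\Delta$ that is not big. Let $s\in H^0(V,L)$ satisfy $\ord_{E_1}(s)>0$, where $s=0$ is allowed. Then there are a log canonical place $E_2$ of $\Delta$ and a section $s'\in H^0(V,L)$ such that
\begin{itemize}
\item $\ord_{E_2}(s)>0$ and $\ord_{E_2}(s')=0$;
\item $\ord_E(s')\geq0$ for every component $E$ of $\Delta^{=1}$.
\end{itemize}
\end{Lem}
\pf We may assume that $E_1\subset Y$. Under the morphism defined by a large multiple of $M$, the image of $E_1$ has dimension less than $d$. So there is a section $h\in H^0(Y,b_0M)$, for some $b_0>0$, that vanishes on $E_1$ and on no big divisor. Choose a multiple $b$ of $b_0$ such that $b/b_0\geq m_{E_1}$ and $|bM|$ is free. After passing to a higher model, the sections
$$H^0(Y,bM),\qquad s^b/t,\qquad h^{b/b_0}/t$$
generate a line bundle $\cO_Y(bM+\Phi)$. Here $\Phi$ is vertical, and its coefficient along $E$ is
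$$\Phi_E=\max\big\{0,\ m_E-b\ord_E(s),\ m_E-(b/b_0)\ord_E(h)\big\}.$$
Passing to a higher model again, we write $M\sim_\Q A+C$ with $A$ ample and $C$ effective, where $\Delta$, $C$ and $F$ together have simple normal crossing support.

Let $\mathcal E$ be the set of components $E$ of $\Delta^{=1}$ with $\Phi_E=0$. It contains $E_1$. Every $E\in\mathcal E$ satisfies $\ord_E(s)>0$ and $\ord_E(h)>0$, so it is not big. After adding a small effective vertical divisor to $C$ and subtracting it from $A$, we may assume that $\mu=\max_{E\in\mathcal E}C_E/m_E$ is attained at exactly one divisor $E_2$. For rational numbers $0<\delta'\ll\delta\ll1$, put
$$\Delta'=\Delta-\delta\Phi+\delta'(C-\mu F),\qquad N=\lceil-\Delta'\rceil+E_2 .$$
The coefficient of $E_2$ in $\Delta'$ is $1$, and all the other coefficients are less than $1$. The components of $\Delta^{=1}$ have positive coefficients in $\Delta'$. Hence $N$ is effective and contains no component of $\Delta^{=1}$. Its horizontal part is $\pi$-exceptional, so (\ref{generic}) holds for $N$. Moreover,
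$$N-E_2+jM\sim_\Q K_Y+\{\Delta'\}+\Big((\sigma+j-b\delta-\delta')M+\delta(bM+\Phi)+\delta'A\Big),$$
and the term in large parentheses is ample for $j\geq1-r$.

For these $j$, every section of $N+jM$ on $E_2$ therefore lifts to $Y$. By (\ref{generic}), there are no nonzero sections when $1-r\leq j\leq-1$. The Iitaka dimension of $M|_{E_2}$ is at most $d-1\leq r+1$. Thus Lemma~\ref{nonvanishing} applies to $E_2$ and gives a nonzero section of $(N+M)|_{E_2}$. Any lift $s'$ of it has the required properties. \qed

It remains to consider a single log canonical place that is big. Here we need one more value of the Hilbert polynomial, which the following lemma will provide.

\begin{Lem}\label{acyclic}
Suppose that $\Delta=wF-G$ has exactly one log canonical place $E$. Then
$$H^i\big(E,\cO_E(\lfloor wF\rfloor)\big)=0\qquad\text{for } i>0 .$$
\end{Lem}
\pf We first show that $H^i(E,\cO_E)=0$ for $i>0$. Let $H\sim_\Q rM$ be a general effective $\Q$-divisor with small coefficients, and put
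$$\Xi=E+(1-\epsilon)(F_{\mathrm{red}}-E)+H,\qquad 0<\epsilon\ll1.$$
The pair $(Y,\Xi)$ is purely log terminal, and $K_Y+\Xi\sim_\Q\Gamma=\Xi-H-\Delta$. The divisor $\Gamma$ is effective. Its horizontal part is $\pi$-exceptional, and its vertical components are exactly the components of $F$ other than $E$.

Subtracting a small multiple of $F\sim0$ from $\Xi$ gives a Kawamata log terminal pair with effective big boundary. By \cite{BCHM}, the minimal model program for $K_Y+\Xi$ over $T$ ends with a model $Y^*$ on which the image $\Gamma^*$ of $\Gamma$ is semiample. Only components of $\Gamma$ are contracted, so $E$ survives as a divisor $E^*$. Since $\Gamma_K$ has Iitaka dimension zero, $\Gamma^*$ is vertical. It is nef and does not contain $E^*$, so it is zero.

Hence $E^*$ is the only component of the special fibre of $Y^*$, and the image $H^*$ of $H$, which is big over $T$, has big restriction to $E^*$. By adjunction, $E^*$ carries an effective big boundary $B^*$ such that $(E^*,B^*)$ is Kawamata log terminal and $K_{E^*}+B^*\sim_\Q0$. Thus $E^*$ is of Fano type. It has rational singularities and $H^i(E^*,\cO_{E^*})=0$ for $i>0$, which proves the claim.

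Now put $m=m_E$ and make the base change $t=\tau^m$. The normalization of the base change of $Y$ is the spectrum of $\bigoplus_{k=0}^{m-1}\cO_Y(\lfloor kF/m\rfloor)$. It is unramified at the generic point of $E$. The preimage $\widetilde E$ of $E$ has quotient singularities, and
$$H^i(\widetilde E,\cO_{\widetilde E})=\bigoplus_{k=0}^{m-1}H^i\big(E,\cO_E(\lfloor kF/m\rfloor)\big).$$
A resolution of the base change is again a degeneration of type $(d,r)$, where $G$ is replaced by its pull-back plus the ramification divisor. Its threshold is $mw$, and its log canonical places are the components of $\widetilde E$. These are pairwise disjoint on a log resolution, since an intersection would give infinitely many places. By Lemma~\ref{connected}, there is only one.

The first part of the proof now shows that $H^i(\widetilde E,\cO_{\widetilde E})=0$ for $i>0$. Since $mw$ is an integer and $F\sim0$, the sheaf $\cO_E(\lfloor wF\rfloor)$ is one of the summands above. \qed

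\begin{Prop}\label{first-section}
There are a log canonical place $E$ of $wF-G$ and a section $s\in H^0(V,L)$ with $\ord_E(s)=0$.
\end{Prop}
\pf Put $\Delta=wF-G$. If $\Delta$ has a log canonical place that is not big, we apply Lemma~\ref{small}. This is the case when $\Delta^{=1}$ is reducible, because two components meet by Lemma~\ref{connected} and we can blow up their intersection. So we may assume that $E=\Delta^{=1}$ is irreducible and big. It is then the only log canonical place.

Put $N=N(\Delta)$ and $p(j)=\chi(E,N+jM)$. By (\ref{adjoint}) and vanishing, $p(j)=h^0(E,N+jM)$ for $j\geq1-r$. By (\ref{generic}) and (\ref{lifting}),
$$p(0)>0,\qquad p(-1)=\cdots=p(1-r)=0,$$
and it is enough to prove that $p(1)>0$. Write $p(j)=q(j)\prod_{i=1}^{r-1}(j+i)$. The polynomial $q$ has degree $d-r+1\leq3$, and its leading and constant coefficients are positive. We may assume that $d\geq r+1$.

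Let $\alpha$ and $\beta$ be the two leading coefficients of $q$. The divisor $2N+\Delta-E$ is effective and does not contain $E$, so
$$(2N|_E-K_E)\cdot(M|_E)^{d-1}\geq r\,(M|_E)^d.$$
By Riemann--Roch,
$$\frac\beta\alpha\geq\frac{dr}2-\frac{r(r-1)}2=\frac{r(d-r+1)}2>0 .$$
If $d=r+1$, all coefficients of $q$ are thus positive.

Let $d=r+2$ and write $q(j)=\alpha j^3+\beta j^2+\gamma j+q(0)$. Since $N=G-\lfloor wF\rfloor+E$, we have $(N-rM)|_E\sim K_E-\lfloor wF\rfloor|_E$. Serre duality and Lemma~\ref{acyclic} give
$$p(-r)=(-1)^d\,h^0\big(E,\cO_E(\lfloor wF\rfloor)\big).$$
The product $\prod_{i=1}^{r-1}(i-r)$ has sign $(-1)^{r-1}$, so $q(-r)\leq0$. As $\beta\geq\frac32r\alpha$, we get
$$r\gamma\geq q(0)+r^2(\beta-r\alpha)>0 .$$
Again all coefficients of $q$ are positive, and $p(1)>0$. \qed

\section{Thresholds of degenerations.}\label{thresholds}

This section contains the proof of Theorem~\ref{theorem:main}. We first show that a degeneration can be cut by a member of $|L|$ without changing its threshold. The member is chosen general among the sections that are regular along one log canonical place. Arbitrary poles are allowed along the other components of the fibre.

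\begin{Prop}\label{cut}
Suppose that $r\geq1$ and $2\leq d\leq r+2$. Then the threshold of a degeneration of type $(d,r)$ is also the threshold of a degeneration of type $(d-1,r-1)$.
\end{Prop}
\pf Put $\Delta=wF-G$. Let $E$ be given by Proposition~\ref{first-section}. We may assume that $E\subset Y$. Consider the $\cO_{T,0}$-module
$$\Lambda=\{s\in H^0(V,L)\mid\ord_E(s)\geq0\},$$
which spans $H^0(V,L)$ over $K$.

This module is finitely generated. Indeed, fix an ample divisor $A$ on $Y$, write $F=\sum m_iF_i$, and let $D$ be the horizontal part of $\operatorname{div}(s)$. The integers $D\cdot F_i\cdot A^{d-1}$ are nonnegative, and their sum with weights $m_i$ does not depend on $s$. By Zariski's lemma, they determine the vertical part of $\operatorname{div}(s)$ up to a rational multiple of $F$. So the elements of $\Lambda$ have poles of bounded order.

After passing to a higher model, a basis of $\Lambda$ generates a line bundle $\cO_Y(M-\Psi)$. The divisor $\Psi$ need not be effective. By the choice of $E$, its coefficient along $E$ is zero. Let $s$ be a general $\C$-linear combination of the basis, and write
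$$\operatorname{div}(s)=S+\Psi .$$
Then $S$ is smooth, horizontal, and transversal to the other divisors involved. By Theorem~\ref{theorem:ladder}, the divisor $V'=\{s=0\}\subset V$ is geometrically integral and moves, and $(V,V')$ is purely log terminal. Hence $S_K$ is the strict transform of $V'$, and the horizontal part of $\Psi$ is $\pi$-exceptional. Since $K_V$ and $V'$ are Cartier, $V'$ has canonical singularities and the horizontal coefficients of
$$\Theta=\Delta+\Psi$$
are at most zero.

We claim that all coefficients of $\Theta$ are at most $1$. Suppose not. Let $\lambda\in[0,1)$ be the largest number such that all coefficients of $\Delta+\lambda\Psi$ are at most $1$. Then
$$\Delta_\lambda=\Delta+\lambda(S+\Psi)$$
is admissible with $\sigma=r-\lambda$. The divisor $\Delta_\lambda^{=1}$ contains $E$, and it contains a component $E'$ along which $\Psi$ is positive. By Lemma~\ref{connected}, $E'$ meets another component $E''$ of $\Delta_\lambda^{=1}$. Blow up a component of $E'\cap E''$ with weights $(k,1)$, where $k\gg0$. The exceptional divisor $E_1$ is a log canonical place of $\Delta_\lambda$, it is not big, and $\ord_{E_1}(s)>0$.

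Lemma~\ref{small} gives a log canonical place $E_2$ of $\Delta_\lambda$ and a section $s'\in\Lambda$ with
$$\ord_{E_2}(s')=0<\ord_{E_2}(s).$$
However, the centre of $E_2$ is a stratum of $\Delta_\lambda^{=1}$, so it is not contained in $S$. Therefore $\ord_{E_2}(s)=\ord_{E_2}(\Psi)\leq\ord_{E_2}(s')$. This contradiction proves the claim.

Next we show that $S$ meets $\Theta^{=1}$. The latter is nonzero, as it contains $E$. Put $N=\lceil-\Theta\rceil+\Theta^{=1}$. This divisor is effective, has no common component with $S+\Theta^{=1}$, and satisfies
$$N-S-\Theta^{=1}\sim_\Q K_Y+\{\Theta\}+(r-1)M .$$
By Koll\'ar's torsion-freeness theorem \cite[Chapter~10]{Ko95}, the $\C[T]$-module $H^1(Y,N-S-\Theta^{=1})$ is torsion-free.

Suppose that $S$ and $\Theta^{=1}$ are disjoint. Then $N$ has a section on $S+\Theta^{=1}$ that is zero on $S$ and nonzero on $\Theta^{=1}$. This section is killed by $t$, so it lifts to $Y$. But the horizontal part of $N$ is $\pi$-exceptional, so every section of $N$ on $Y$ is a $K$-multiple of the canonical one. No nonzero section can vanish on $S$, a contradiction.

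Finally, put $G'=(G-\Psi)|_S$. By adjunction, $G'\sim K_S+(r-1)M|_S$ and $G'_K=K_{S_K/V'}$. So $V'$, $S$, $M|_S$ and $G'$ form a degeneration of type $(d-1,r-1)$. The divisor $wF|_S-G'=\Theta|_S$ has simple normal crossing support and coefficients at most $1$, and one of its vertical components has coefficient $1$. Its threshold is therefore $w$. \qed

The sharp examples come from the elliptic curve with an automorphism of order $6$ and from Kond\=o's K3 surface with an automorphism of order $66$ (see \cite{Kon92}).

\begin{Prop}\label{examples}
Let $r\geq1$, and let $(d,m)$ be either $(r+1,6)$ or $(r+2,66)$. There is a contraction as in Theorem~\ref{theorem:main} over a curve with $a_f(P)=1/m$ for some $P$. There is also one over a surface $Z$ with a quotient singularity of minimal log discrepancy $1/m$.
\end{Prop}
\pf In the two cases, let $X_1\to\A^1_t$ be the hypersurface
$$y^2+x^3=t^5w_1\quad\text{in}\quad\mathbb P(1,2,3,6,\ldots,6)\times\A^1,$$
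with coordinates $v,x,y,w_1,\ldots,w_r$, and the hypersurface
$$y^2+x^3+u^{11}v=t^{13}w_1\quad\text{in}\quad\mathbb P(1,1,4,6,12,\ldots,12)\times\A^1,$$
with coordinates $u,v,x,y,w_1,\ldots,w_r$. Both are normal, and the points with nontrivial stabilizer have codimension at least two. Let $L$ be $\cO(6)$ or $\cO(12)$, respectively. Then $L$ is Cartier and relatively ample, and $-K_{X_1}\sim rL$. Let $F=\{t=0\}$.

The exponent vectors of each equation are linearly independent, so the equation is nondegenerate for its Newton polyhedron. For a monomial valuation $\nu$ with nonnegative weights, the orders of the two equations are at most
$$\tfrac12\nu(y^2)+\tfrac13\nu(x^3)+\tfrac16\nu(t^5w_1)$$
and
$$\tfrac12\nu(y^2)+\tfrac13\nu(x^3)+\tfrac1{11}\nu(u^{11}v)+\tfrac5{66}\nu(t^{13}w_1),$$
because the coefficients in each line add up to $1$. Each expression is at most the sum of the weights of all the variables minus $\nu(t)/m$. A toric resolution and adjunction show that the affine cone over $X_1$, with boundary $\frac1m\{t=0\}$, is log canonical. Hence $(X_1,\frac1mF)$ is log canonical.

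Away from $F$, the variety $X_1$ has quotient singularities. It is therefore Kawamata log terminal and, being Gorenstein, canonical. In the chart $v=1$, blow up $(y,x,t)$ with weights $(15,10,6)$ in the first case, and $(y,x,u,t)$ with weights $(429,286,78,66)$ in the second. The exceptional divisor over $X_1$ has log discrepancy $31-30=1$ or $859-858=1$, and $t$ has order $m$ along it. Thus the log canonical threshold of $F$ is $1/m$.

Now let $\C^*$ act on $X_1$ with twice these weights, and with weight zero on $v$ and the $w_i$. Let it act on $\A^2$, with coordinates $z_1,z_2$, with weights $(-1,-1)$. Put
$$X=\big(X_1\times(\A^2\setminus0)\big)/\C^*,\qquad Z'=\big(\A^1\times(\A^2\setminus0)\big)/\C^* .$$
The variety $X$ is locally isomorphic to $X_1\times\A^1$, so it is Gorenstein and canonical. The surface $Z'$ is the total space of $\cO_{\mathbb P^1}(-2m)$. Contracting its zero section gives a surface $Z$ with a point of type $\frac1{2m}(1,1)$, whose minimal log discrepancy is $1/m$.

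The residue form on $X_1$ with divisor $-\sum\{w_i=0\}$ has weight $2$, and $dz_1\wedge dz_2$ has weight $-2$. Hence $-K_X\sim rL$, where $L$ now denotes the Cartier divisor $\{w_1=0\}$ on $X$. Every monomial in the homogeneous coordinates with the same degree as $w_1$ has $\C^*$-weight $k\geq0$. Its products with $z_1^k$ and $z_2^k$ are sections of $L$, and these sections have no common zero. So $L$ is nef and big over $Z$, and $X\to Z$ is the required contraction. \qed

\noindent{\bfseries\itshape Proof of Theorem~\ref{theorem:main}. }
By Lemma~\ref{reduction} and $r$ applications of Proposition~\ref{cut}, the number $a_f(P)$ is the threshold of a degeneration of type $(e,0)$, where $e=d-r\in\{1,2\}$. The minimal resolution $W$ of its variety $V$ has trivial canonical class, and $G=\operatorname{div}(dt\wedge\eta)$ for a volume form $\eta$ on $W$. The threshold is thus the number $w$ of Theorem~\ref{theorem:monodromy}.

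Consequently, a primitive $m$-th root of unity is an eigenvalue of the monodromy on $H^e$ of a general fibre. The characteristic polynomial of the monodromy has integer coefficients. For $e=1$ this gives $\varphi(m)\leq2$, that is, $m\in\{1,2,3,4,6\}$. For $e=2$, the second Betti number is at most $22$ and an ample class is invariant. So $\varphi(m)\leq21$, which forces $\varphi(m)\leq20$ and $m\leq66$. In both cases $a_f(P)\geq1/m$, since $a_f(P)$ is positive.

Suppose that $K_Z$ is $\Q$-Cartier. We show that $A_Z(P)\geq a_f(P)$. We may assume that $Z$ is affine, so that $-K_X$ is semiample. Let $B$ be a general member of $|-kK_X|$ divided by $k$, where $k$ is large. Then $(X,B)$ is Kawamata log terminal, and by Bertini's theorem adding $B$ does not change the threshold over $P$. The canonical bundle formula \cite{Am04} gives a resolution $g\colon Z'\to Z$ containing $P$ such that
$$K_{Z'}+B_{Z'}+M_{Z'}\sim_\Q0 ,$$
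where $M_{Z'}$ is nef over $Z$, the divisor $g_*B_{Z'}$ is effective, and the coefficient of $P$ in $B_{Z'}$ is $1-a_f(P)$. By the negativity lemma, $K_{Z'}-g^*K_Z+B_{Z'}$ is effective. Its coefficient along $P$ is $A_Z(P)-a_f(P)$, which proves the inequality.

The bounds are attained by Proposition~\ref{examples}. \qed

\end{document}
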